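# A short proof of the classification of orthogonal and symplectic modules with normal torus orbit closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuyumzhiyan classified the simple modules of groups of types $B$, $C$ and $D$ in which every orbit of a maximal torus has normal closure. We give a short proof that needs no computer. It examines minimal linear relations among the weights. One four-term relation excludes almost all highest weights in all three types at once. The half-spin modules of $D_5$ and $D_6$, which were the hardest cases, are settled by reducing a relation modulo 2 and 3.

## 1. Introduction

Let $G$ be a simply connected simple group of type $B_n$ ($n\ge2$), $C_n$ ($n\ge3$) or $D_n$ ($n\ge4$) over an algebraically closed field of characteristic zero, and let $T$ be a maximal torus. Put
$$R_n=\{\pm e_i\pm e_j: i\ne j\}\subset\mathbb Q^n .$$
The roots are the elements of $R_n$, together with the $\pm e_i$ in type $B$ and the $\pm2e_i$ in type $C$. A dominant weight $\lambda=(\ell_1,\dots,\ell_n)$ satisfies $\ell_1\ge\dots\ge\ell_{n-1}\ge|\ell_n|$, with $\ell_n\ge0$ in types $B$ and $C$. Its coordinates all lie in $\mathbb Z$ or, in types $B$ and $D$ only, all lie in $\frac12+\mathbb Z$. We write $V(\lambda)$ for the simple module with highest weight $\lambda$, $M(\lambda)$ for its set of weights, and $\pi_i$ for the fundamental weights.

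**Theorem** (Kuyumzhiyan [K2]). *Let $\lambda\neq0$. All $T$-orbit closures in $V(\lambda)$ are normal if and only if one of the following holds.*

1. *$\lambda=e_1=\pi_1$, in any of the types and ranks.*
2. *$\lambda=e_1+e_2$, in type $B_2$ (where it is $2\pi_2$) or in type $C_3$, $C_4$ or $D_4$ (where it is $\pi_2$).*
3. *$\lambda=\frac12(1,\dots,1)=\pi_n$, in type $B_2$, $B_3$ or $B_4$.*
4. *$\lambda=\frac12(1,\dots,1,\pm1)\in\{\pi_{n-1},\pi_n\}$, in type $D_4$, $D_5$ or $D_6$.*

This is the table of [K2] with the dual modules included. In the trivial module all orbits are points.

### Previous work

Morand [M] treated adjoint modules. Type $A$ was treated in [K1] and the exceptional groups in [BK]. The only proof of the Theorem known to me is that of [K2], and I compare with its arXiv version.

For the listed modules, that proof develops a theory of almost unimodular sets and classifies bases of non-minimal determinant. It then needs a long separate analysis for $D_5$, and it relies on Maple computations for both $D_5$ and $D_6$. For the other modules it uses eleven different counterexamples and a reduction procedure for each type.

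Our starting point is a criterion in terms of circuits. Sturmfels [S, Theorem 3.8] states it without proof, under a standing assumption that the semigroup has no nonzero units. Our weight sets do not satisfy that assumption, so Section 2 proves the criterion in general.

### What is new

The statement is Kuyumzhiyan's, and the contribution here is the proof.

* Lemma 2 does not depend on the type, and it replaces all the reduction procedures in rank at least 3. The whole "only if" direction uses five displayed relations.
* The "if" direction reduces to the roots of $D_4$ and the half-spin weights of $D_5$ and $D_6$. Each is settled by a determinant bound and a congruence argument. The theory of almost unimodular sets and both computer checks are no longer needed.

The two half-spin determinant estimates are those of [K2]. The relations (3) and (4), and the case $n=5$, $k=2$ of (6), underlie counterexamples given there. Lemma 3(b) is a version of a classical observation on minimal vectors of lattices, from Watson's index theory (see [KMS, §5]). All of these are proved below.

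### Standard facts

Write $\mathbb N=\mathbb Z_{\ge0}$. A finite set $A\subset\mathbb Q^n$ is *saturated* if $\mathbb NA=\mathbb ZA\cap\mathbb Q_{\ge0}A$. We use three textbook facts.

**(F1)** The closure of $Tv$ is normal if and only if the set of weights occurring in $v$ is saturated [KKMS, Ch. I, §1]. So all $T$-orbit closures in $V(\lambda)$ are normal if and only if every subset of $M(\lambda)$ is saturated.

**(F2)** Let $\mu\in M(\lambda)$, let $\alpha$ be a root, and suppose that $k=\langle\mu,\alpha^\vee\rangle=2(\mu,\alpha)/(\alpha,\alpha)$ is positive. Then $\mu-\alpha,\dots,\mu-k\alpha\in M(\lambda)$ [H, §21.3].

**(F3)** Let $H_n$ be the set of vectors in $\{\pm1\}^n$ with an odd number of minus signs. The smallest modules have the following nonzero weights.

| $\lambda$ | type | nonzero weights |
|---|---|---|
| $e_1$ | all | $\pm e_1,\dots,\pm e_n$ |
| $e_1+e_2$ | $B_2$ | the eight roots |
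| $e_1+e_2$ | $C_n$, $D_n$ | $R_n$ |
| $\frac12(1,\dots,1)$ | $B_n$ | $\frac12\{\pm1\}^n$ |
| $\frac12(1,\dots,1,\pm1)$ | $D_n$ | $\frac12H_n$, up to changing the sign of the last coordinate |

## 2. The circuit criterion

A *circuit* is a minimal linearly dependent set $C$. It satisfies a relation $\sum_{v\in C}c_vv=0$ with nonzero integer coefficients of greatest common divisor 1, and this relation is unique up to sign. We call the $c_v$ the *coefficients* of $C$. Note that $r+1$ vectors form a circuit if they span an $r$-dimensional space and satisfy a relation involving all of them.

Call $C$ *bad* if $c_u\ge2$ and $c_w\le-2$ for some $u,w\in C$. Equivalently, when the relation is written as an equality with positive coefficients, each side has a coefficient at least 2. Injective linear maps do not change the coefficients, and the zero vector lies in no bad circuit.

**Lemma 1.** *Every subset of a finite set $M\subset\mathbb Q^n$ is saturated if and only if $M$ contains no bad circuit.*

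*Proof.* Let $C$ be a circuit with $c_u\ge2$ and $c_w\le-2$. Put $z_u=-1$, $z_w=|c_w|-1$, and $z_v=|c_v|$ for the other $v\in C$. Let $x=\sum z_vv\in\mathbb ZC$. The coefficient vectors representing $x$ are the $z+tc$ with $t\in\mathbb Q$, and the integral ones are those with $t\in\mathbb Z$. The vector $z+\frac12c$ is nonnegative. But $z_u+tc_u<0$ for $t\le0$, and $z_w+tc_w<0$ for $t\ge1$. So $C$ is not saturated.

Conversely, suppose that $M$ has no bad circuit. Let $A\subseteq M$ and $x\in\mathbb ZA\cap\mathbb Q_{\ge0}A$. By Carathéodory's theorem, $x=\sum_{b\in B}q_bb$ with all $q_b\ge0$, for some basis $B\subseteq A$ of the span of $A$. Choose such a $B$ with the index $[\mathbb ZA:\mathbb ZB]$ minimal.

Let $a\in A\setminus\mathbb ZB$, let $m\ge2$ be its order modulo $\mathbb ZB$, and write
$$ma=\sum_{b\in B}m_bb. \tag{1}$$
This is the relation of a circuit, so every $m_b\le1$. Suppose that some $m_b=1$, and among these $b$ choose $b_0$ with $q_{b_0}$ least. Then
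$$x=q_{b_0}ma+\sum_{b\ne b_0}(q_b-q_{b_0}m_b)\,b$$
is a nonnegative combination of the basis $B'=(B\setminus\{b_0\})\cup\{a\}$. By (1), $b_0\in\mathbb ZB'$, so $\mathbb ZB'\supsetneq\mathbb ZB$. This contradicts the choice of $B$. Hence every $a\in A\setminus\mathbb ZB$ has nonpositive coordinates in the basis $B$.

Now write $x=\sum_{a\in A\setminus\mathbb ZB}n_aa+\sum_{b\in B}z_bb$ with integer coefficients. Using the relations (1), we may make all $n_a\ge0$. Comparing coordinates in the basis $B$ gives $z_b\ge q_b\ge0$. Thus $x\in\mathbb NA$. ∎

By (F1) and Lemma 1, it remains to show that $M(\lambda)$ has a bad circuit exactly when $\lambda$ is not listed in the Theorem.

## 3. The unlisted modules have bad circuits

**Lemma 2.** *Let $n\ge3$. If $\langle\lambda,\alpha^\vee\rangle\ge2$ for some root $\alpha$ not proportional to $\lambda$, then $M(\lambda)$ has a bad circuit.*

*Proof.* Put $\mu=\lambda-\alpha$. By (F2), $\mu$ and $\mu\pm\alpha$ are weights. They span a plane $P$.

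We first check that the span $U$ of the roots outside $P$ is all of $\mathbb Q^n$. It is nonzero because $n\ge3$. Let $\gamma\notin U$ be a root, so that $\gamma\in P$. For each root $\beta\notin P$, the root $\beta-\langle\beta,\gamma^\vee\rangle\gamma$ is also outside $P$. Both lie in $U$, which forces $(\beta,\gamma)=0$. So every root lies in $U$ or $U^\perp$, and $U=\mathbb Q^n$ because the root system is irreducible.

Hence there is a root $\beta\notin P$ with $(\mu,\beta)>0$. Choose $\delta\in\{\alpha,-\alpha\}$ with $(\delta,\beta)\ge0$. By (F2), $\mu-\beta$ and $\mu+\delta-\beta$ are weights. Since $\mu,\delta,\beta$ are linearly independent,
$$(\mu+\delta)+2(\mu-\beta)=(\mu-\delta)+2(\mu+\delta-\beta) \tag{2}$$
is the relation of a bad circuit. ∎

Suppose now that $\lambda\ne0$ and that $M(\lambda)$ has no bad circuit.

**Step 1: $\lambda$ occurs in the table (F3).**

Let $n\ge3$. If the integer $\ell_1+\ell_2$ is at most 1, then $\lambda$ is $e_1$ or $\frac12(1,\dots,1,\pm1)$. Otherwise, Lemma 2 with $\alpha=e_1+e_2$ shows that $\lambda$ is a multiple of $e_1+e_2$. Taking $\alpha=e_1+e_3$ then gives $\lambda=e_1+e_2$, and taking $\alpha=e_1$ excludes type $B$.

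In type $B_2$ we must show that $\ell_1\le1$. By (F2) for the roots $e_2$ and $e_1$, every point of $\lambda+\mathbb Z^2$ in the rectangle $|x_1|\le\ell_1$, $|x_2|\le\ell_2$ is a weight. If $\ell_1>1$ is not an integer, this gives the bad circuit
$$2\left(\tfrac32,\tfrac12\right)=\left(\tfrac32,-\tfrac12\right)+3\left(\tfrac12,\tfrac12\right). \tag{3}$$
If $\ell_1>1$ is an integer, then $(2,0)$ and $(1,0)$ are weights. By (F2) for $e_1-e_2$, so are $(1,1)$ and $(0,1)$. This gives the bad circuit
$$2(1,1)=(2,0)+2(0,1). \tag{4}$$

**Step 2: the bounds on the rank.**

For $n\ge5$, the set $R_n$ has the bad circuit
$$(e_1+e_2)+(e_1-e_2)+2(e_5-e_1)=(e_3+e_4)+(e_3-e_4)+2(e_5-e_3), \tag{5}$$
whose six vectors span $\mathbb Q^5$.

For $I\subseteq\{1,\dots,n\}$, let $h_I\in\{\pm1\}^n$ have its minus signs exactly in the positions $I$, and put $h_i=h_{\{i\}}$. For $n\ge3$ the vectors $h_1,\dots,h_n$ are linearly independent, since their matrix has eigenvalues $n-2$ and $-2$. With $k=|I|$ we have
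$$(n-2)\,h_I+(k-1)\sum_{i\notin I}h_i=(n-k-1)\sum_{i\in I}h_i . \tag{6}$$
Indeed, on both sides the coordinates in $I$ equal $(n-k-1)(k-2)$, and the others equal $(n-k-1)k$.

* For $k=2$, the coefficients are $n-2$, $1$ and $n-3$. So $\{\pm1\}^n$ has a bad circuit when $n\ge5$.
* For $k=3$, all the vectors lie in $H_n$. The coefficients are $n-2$, $2$ and $n-4$, to be halved when $n$ is even. So $H_n$ has a bad circuit when $n\ge7$.

Only the weights listed in the Theorem remain.

## 4. The listed modules have no bad circuits

The circuits of $\{\pm e_1,\dots,\pm e_n\}$ are the pairs $\{v,-v\}$, which are not bad.

Apart from such pairs, a circuit of roots of $B_2$ consists of three pairwise non-proportional roots, of which at most two are long. Its relation is $\det(v,w)u+\det(w,u)v+\det(u,v)w=0$. Each determinant is $\pm1$ unless both of its roots are long. So at most one coefficient differs from $\pm1$, and the circuit is not bad.

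For $n\le4$, the cube $\{\pm1\}^n$ embeds linearly in $\{\pm1\}^4$ by repeating a coordinate. The latter contains $H_4$, and it embeds linearly in $R_4$ by
$$x\mapsto\tfrac12(x_1+x_2,\;x_1-x_2,\;x_3+x_4,\;x_3-x_4).$$
Also $R_3\subset R_4$. By (F3), it remains to treat $R_4$, $H_6$ and $H_5$.

**Lemma 3.** *Let $M$ span $\mathbb Q^n$ and consist of vectors of squared length $N$ in a lattice $L\subset\mathbb Q^n$. Let $d$ be the least squared length of a nonzero vector of $L$, and let $\Delta$ be the largest absolute value of a determinant of $n$ vectors of $M$. Let $C\subseteq M$ be a circuit, and put $S=\{v\in C: c_v\text{ is odd}\}$.*

*(a) Every coefficient satisfies $|c_v|\le\Delta/\operatorname{covol}(L)$.*

*(b) If $S\ne C$, then $N|S|\ge4d$. The inequality is strict if $S$ contains two non-orthogonal vectors.*

*Proof.* (a) Extend $C\setminus\{v\}$ to a basis $B\subseteq M$ of $\mathbb Q^n$. Then $|c_v|$ is the order of $v$ in the group $L/\mathbb ZB$, which has $|\det B|/\operatorname{covol}(L)$ elements.

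(b) The set $S$ is nonempty and linearly independent. So every signed sum $\sum_{v\in S}\pm v$ is nonzero. It is congruent to $\sum_{v\in C} c_vv=0$ modulo $2L$, so its squared length is at least $4d$.

Choose the signs one at a time, so that each new term has nonpositive inner product with the sum of the earlier terms. The resulting squared length is at most $N|S|$. It is strictly smaller if the first two vectors are not orthogonal. ∎

### The set $R_4$

Let $Q_n$ be the lattice of integer vectors with even coordinate sum. It has covolume 2.

Take $L=Q_4$. Then $N=d=2$, and $\Delta\le4$ by Hadamard's inequality. By (a), all $|c_v|\le2$. A bad circuit would therefore have two even coefficients. Since $|C|\le5$, this gives $|S|\le3$, whereas (b) gives $|S|\ge4$.

### The set $H_6$

Two vectors of $H_6$ differ in an even number of coordinates. Hence $H_6$ lies in the lattice $L=2Q_6\cup(h_1+2Q_6)$, which has covolume 64. Here $N=d=6$.

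Two non-proportional vectors of $H_6$ have inner product $\pm2$, so they span a parallelogram of area $\sqrt{32}$. The volume spanned by six vectors is at most the product of the areas spanned by three disjoint pairs of them. So $\Delta\le32^{3/2}<3\cdot64$, and all $|c_v|\le2$ by (a).

A bad circuit would again have two even coefficients. Since $|C|\le7$, this gives $|S|\le5$. The first coordinate of the relation, read modulo 2, shows that $|S|$ is even. Thus $|S|$ is 2 or 4. But no two vectors of $H_6$ are orthogonal, so (b) gives $|S|>4$.

### The set $H_5$

Take $L=2\mathbb Z^5\cup(h_1+2\mathbb Z^5)$, which has covolume 16. Here $N=5$ and $d=4$, and $\Delta\le5^{5/2}<4\cdot16$ by Hadamard's inequality. By (a), all $|c_v|\le3$. Suppose that $C$ is a bad circuit, and recall that $|C|\le6$.

*Case 1: no coefficient is $\pm3$.* Then $c_u=2$ and $c_w=-2$ for some $u,w\in C$, and (b) gives $|S|\ge4$. So $|C|=6$, and the relation has the form
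$$2(u-w)=\pm v_1\pm v_2\pm v_3\pm v_4 .$$
In any coordinate $i$ where $u$ and $w$ differ, the left side equals $4u_i$. Each of the four signed terms on the right must then have $i$-th coordinate $u_i$. There are at least two such coordinates, say $i$ and $j$. Thus all of $C$ lies in the hyperplane $u_ix_i=u_jx_j$. This is impossible, because a circuit of six vectors spans $\mathbb Q^5$.

*Case 2: some coefficient is $\pm3$.* For each $v\in C$ with $3\nmid c_v$, choose $\varepsilon_v\in\{\pm1\}$ with $\varepsilon_v\equiv c_v\pmod 3$. Form the matrix with rows $\varepsilon_vv$. It has between one and five rows, and they are linearly independent. Its entries are $\pm1$, and its column sums are divisible by 3.

One row is impossible. Two or four rows would sum to zero, and three rows would be equal. So there are five rows, and in each column exactly one entry differs from the other four. These exceptional entries lie in distinct rows, since otherwise two columns would be proportional.

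Hence some diagonal matrix $\sigma$ with diagonal entries $\pm1$ carries our five vectors to $\pm h_1,\dots,\pm h_5$. Since 5 is odd, one of $\sigma$ and $-\sigma$ preserves $H_5$. For that one all five signs are $+$, because $-h_i\notin H_5$. We may therefore assume that $C=\{h_1,\dots,h_5,h_I\}$, where $|I|$ is 3 or 5. By (6), the relation of $C$ is, respectively,
$$3h_I+2\sum_{i\notin I}h_i=\sum_{i\in I}h_i\qquad\text{or}\qquad 3h_I+\sum_{i=1}^5h_i=0 .$$
Neither is bad, a contradiction.

So none of $R_4$, $H_6$ and $H_5$ has a bad circuit, and the Theorem is proved. ∎
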